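\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Self-Dual MDS Codes of Almost Every Length Derived from Trace Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic open problem on MDS codes is to find the lengths for which a Euclidean self-dual one exists over a field $\F_q$ of odd order. We solve it asymptotically when $q$ is a square: for every large odd square $q$, all even lengths up to $q+1-6q^{3/4}$ occur. The proportion of even lengths up to $q+1$ that occur thus tends to one, whereas the best proportion reported so far is about $85\%$. The long codes are explicit and come from the zeros of trace polynomials. For $q\equiv\pm1\pmod 8$, primes included, we also describe all self-dual generalized Reed-Solomon codes in terms of binary quadratic residue codes. This yields asymptotically at least $50\%$ of the admissible lengths for $q\equiv1\pmod 8$, and at least $44\%$ for $q\equiv7\pmod 8$.
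\end{abstract}

\section{Introduction}
A self-dual MDS (maximum distance separable) code has parameters $[n,n/2,n/2+1]$, so over a given field the only question is which lengths occur. Grassl and Gulliver \cite{GG08} obtained every even length $n\le q$ for even $q$, and the length $q+1$ for odd $q$. For odd $q$ the problem is open. A self-dual code requires $n$ to be even, and $4\mid n$ if $q\equiv3\pmod4$ \cite{P68}. We call $n$ \emph{admissible} if it meets these conditions and $2\le n\le q+1$, the upper limit being that of the MDS conjecture.

Jin and Xing \cite{JX17} turned the problem, for generalized Reed-Solomon (GRS) codes, into a search for suitable evaluation sets (see also \cite{Y19,ZF20}). Much of the later work treats square $q$ and measures progress by the proportion of admissible lengths obtained. This was about $25\%$ in \cite{FLL21} and $57\%$ in \cite{WLZ23}. The current record, due to Meng, Fang, Fu, Zhou and Gu \cite{M25}, is a reported proportion above $85\%$. Far less is known for prime $q$. The explicit constructions give special lengths, and the counting theorem of Li and Zhou \cite{LZ25} applies to $n=o(q^{1/4})$. We know of no published result giving a positive proportion of the lengths over prime fields. Recently Liu \cite{L26} studied the wider question of which $[n,k]$ self-orthogonal MDS codes exist, and settled it in odd characteristic for special lengths.

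One ingredient is a fact that Zhang and Ge \cite{ZG15} used for quantum codes. The sum of the Frobenius conjugates of a monomial takes its values in a subfield. They evaluate such sums to produce codewords. We use them to choose the evaluation set. Subfield values are squares in $\F_{r^2}$, so the zero sets of trace polynomials lie in the kernel of a binary matrix that governs self-duality. They can then be added freely, and points covered twice disappear. Trace fibres and symmetric differences already occur in the work of Fang, Xia and Fu \cite{FXF21}, and \cite[Theorem 1]{M25} treats symmetric differences of several sets. The new ingredient is a configuration whose size can be tuned in steps of two over almost the entire range.

It follows that fewer than $3q^{3/4}$ admissible lengths remain undecided for each large odd square $q$ (Theorem~\ref{main}). Over the same fields, Liu's question is answered for all lengths up to $q+1$ and all but $O(q^{3/4})$ dimensions (Theorem~\ref{so}). For $q\equiv\pm1\pmod 8$ the binary matrix is idempotent, which brings in quadratic residue codes and gives a positive proportion of the lengths (Theorems~\ref{char} and~\ref{count}). The full problem stays open: we do not decide the last $O(q^{3/4})$ lengths for square $q$, and we obtain no new lengths for $q\equiv\pm3\pmod8$.

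Section~\ref{pre} recalls the self-duality criterion and rewrites it over $\F_2$. Section~\ref{trace} deals with square $q$, and Section~\ref{qr} with $q\equiv\pm1\pmod 8$.

\section{Preliminaries}\label{pre}
Throughout, $q$ is an odd prime power, $P=\F_q\cup\{\infty\}$, and duals are Euclidean. We write $\chi$ for the quadratic character of $\F_q^*$, define $\eta:\F_q^*\to\F_2$ by $\chi=(-1)^{\eta}$, and put $\epsilon=\eta(-1)$. Thus $\epsilon\equiv(q-1)/2\pmod 2$.

\subsection{Self-Dual GRS Codes}
For $A\subseteq P$ of size $n$, $v\in(\F_q^*)^A$ and $1\le k\le n$, the GRS code
$$\mathrm{GRS}_k(A,v)=\{(v_af(a))_{a\in A}\mid f\in\F_q[x],\ \deg f<k\}$$
is an $[n,k,n-k+1]$ code. Here $f(\infty)$ means the coefficient of $x^{k-1}$. Set
$$\Delta_A(a)=\prod_{b\in A\cap\F_q,\ b\ne a}(a-b)\quad(a\in A\cap\F_q),\qquad \Delta_A(\infty)=-1.$$

\begin{lemma}[\cite{JX17,Y19,ZF20}]\label{crit}
Let $n=|A|\ge2$ be even. Some code $\mathrm{GRS}_{n/2}(A,v)$ is self-dual if and only if $\chi(\Delta_A(a))$ is the same for all $a\in A$.
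\end{lemma}

We call such a set $A$ \emph{good}, and write $\Lambda(q)$ for the set of sizes of good sets. Each $n\in\Lambda(q)$ is the length of a $q$-ary self-dual MDS code.

\subsection{Two Binary Codes}
Let $\one_A\in\F_2^P$ be the indicator vector of $A$, let $\one=\one_P$, and let $V$ be the space of vectors of even weight. Define a binary matrix $E$, indexed by $P\times P$, by
$$E(a,b)=\eta(a-b),\qquad E(a,\infty)=0,\qquad E(\infty,b)=\epsilon\qquad(a,b\in\F_q,\ a\neq b),$$
with zero diagonal. If $|A|$ is even, then $(E\one_A)(a)=\eta(\Delta_A(a))$ for all $a\in A$. So a nonempty set $A$ of even size is good exactly when $E\one_A$ is constant on $A$. As there are $(q-1)/2$ nonsquares, $E\one=\epsilon\one$. For $i\in\F_2$ put
$$Q_i=\{c\in V\mid Ec+ic\in\langle\one\rangle\}.$$

\begin{lemma}\label{supp}
Each $Q_i$ is a linear code containing $\one$, and the support of any nonzero word of $Q_i$ is good. In particular, all nonzero weights of $Q_i$ belong to $\Lambda(q)$.
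\end{lemma}
\begin{proof}
The defining condition is linear, and $E\one=\epsilon\one$. If $Ec=ic+\gamma\one$, then $Ec$ equals $i+\gamma$ on the support of $c$.
\end{proof}

\section{New Self-Dual MDS Codes from Trace Polynomials}\label{trace}
Here we treat fields of square order, with these conventions.
\begin{itemize}
\item $q=r^2$, where $r\ge5$ is an odd prime power. Every element of $\F_r^*$ is a square in $\F_q$, so $\epsilon=0$.
\item $\mathrm{Tr}(z)=z+z^r$ is the trace from $\F_q$ to $\F_r$.
\item $w_h=(2h+1)r+1-2h^2-4h$ for integers $h\ge0$. This number is even.
\end{itemize}

\subsection{Trace Polynomials}
\begin{definition}
For $\lambda\in\F_q^*$ and $t\in\F_r$, let
$$T_{\lambda,t}(x)=\lambda x+\lambda^rx^r-t,$$
and let $L_{\lambda,t}\in\F_2^P$ be the indicator vector of the set formed by $\infty$ and the roots of $T_{\lambda,t}$ in $\F_q$.
\end{definition}

\begin{lemma}\label{line}
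The following statements hold.
\begin{enumerate}
\item[(i)] $T_{\lambda,t}(a)\in\F_r$ for every $a\in\F_q$.
\item[(ii)] $T_{\lambda,t}$ has $r$ distinct roots in $\F_q$, and its derivative is $\lambda$.
\item[(iii)] If $\lambda$ is a square, then $EL_{\lambda,t}=0$ and $L_{\lambda,t}\in Q_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) and (ii) follow from $T_{\lambda,t}(a)=\mathrm{Tr}(\lambda a)-t$ and the surjectivity of the trace.

(iii). By (ii), the vector $L_{\lambda,t}$ has even weight $r+1$, and $\lambda^{-r}T_{\lambda,t}(x)$ is the product of $x-b$ over all roots $b$. If $a\in\F_q$ is not a root, then $(EL_{\lambda,t})(a)=\eta(\lambda^{-r}T_{\lambda,t}(a))$, which is $0$ by (i). If $a$ is a root, then $(EL_{\lambda,t})(a)=\eta(\lambda^{-r}T'_{\lambda,t}(a))=\eta(\lambda^{1-r})=0$. The row of $E$ indexed by $\infty$ is zero.
\end{proof}

These vectors are the minimum weight words of generalized quadratic residue codes that go back to van Lint and MacWilliams \cite{LM78}; see Section~\ref{qr}.

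The nonzero squares of $\F_q$ form $(r+1)/2\ge3$ cosets of $\F_r^*$. Choose squares $\lambda_0,\mu_0,\nu$ in three different cosets. Then $\nu=\alpha\lambda_0-\beta\mu_0$ for some $\alpha,\beta\in\F_r^*$. Put $\lambda=\alpha\lambda_0$ and $\mu=\beta\mu_0$. Now $\lambda$, $\mu$ and $\lambda-\mu$ are nonzero squares, and $z\mapsto(\mathrm{Tr}(\lambda z),\mathrm{Tr}(\mu z))$ identifies $\F_q$ with the plane $\F_r^2$. For $X,Y\subseteq\F_r$ define
$$c(X,Y)=L_{\lambda-\mu,0}+\sum_{x\in X}L_{\lambda,x}+\sum_{y\in Y}L_{\mu,y}.$$
This is the sum of a grid of lines and the diagonal. It lies in $Q_0$ by Lemma~\ref{line}.

\begin{proposition}\label{weights}
Let $h,u,j$ be integers with $0\le u\le h\le r/2$ and $0\le j\le h-u$. Then $Q_0$ has a word of weight $w_h+2(u^2+2j)$.
\end{proposition}
\begin{proof}
Since $2h\le r$, we can choose $X,Y$ with $|X|=h-u$, $|Y|=h+u$ and $|X\cap Y|=j$. The number of points $(x,y)$ for which exactly one of $x\in X$, $y\in Y$ holds is $2hr-2(h^2-u^2)$. Of these, $2h-2j$ lie on the diagonal $x=y$. Adding the diagonal therefore changes the count by $r-2(2h-2j)$. The entry at $\infty$ is $1+2h=1$ in $\F_2$. Hence
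$$\wt(c(X,Y))=2hr-2(h^2-u^2)+r-4h+4j+1=w_h+2(u^2+2j).\qedhere$$
\end{proof}

\begin{proposition}\label{long}
Every even $n$ with $6r^{3/2}\le n\le q+1-6r^{3/2}$ is a weight of $Q_0$.
\end{proposition}
\begin{proof}
As $\one\in Q_0$, we may assume $n\le(q+1)/2$. Put $H=(r-3)/2$. Direct computation gives
$$w_0=r+1,\qquad w_{h+1}-w_h=2(r-2h-3),\qquad w_H=\tfrac{q+1}{2}-r+2.$$
Let $h$ be the largest integer in $[0,H]$ with $w_h\le n$, and let $e=(n-w_h)/2$. By Proposition~\ref{weights}, it is enough to write $e=u^2+2j$ with $u\geq0$ and $0\le j\le h-u$.

If $h=H$, then $e\le(r-2)/2$, so $e\le H$. Take $u\in\{0,1\}$ with $u\equiv e\pmod2$, and $j=(e-u)/2\le H-u$.

If $h<H$, then $n<w_{h+1}$. This gives $e\le r-2h-4$ and $6r^{3/2}<(2h+3)r$, that is,
\begin{equation}\label{hbig}
9r<(h+\tfrac32)^2.
\end{equation}
Let $u\ge0$ be the largest integer with $u\equiv e\pmod 2$ and $u^2\le e$, and put $j=(e-u^2)/2$. Then $e\le(u+2)^2-2$, so $j\le2u+1$. If $h\le3u$, then
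$$9r\ge9(u^2+2h+4)\ge h^2+18h+36,$$
contrary to (\ref{hbig}). Hence $h\ge3u+1$, and $j\le2u+1\le h-u$.
\end{proof}

\subsection{Short Lengths}
The lengths below $6r^{3/2}$ need a separate argument. We expand the number of good sets in characters, as Li and Zhou \cite{LZ25} do. In place of Weil's estimate we use a one-sided bound for Krawtchouk polynomials of even degree. Let $\sigma_i$ denote the $i$-th elementary symmetric polynomial.

\begin{lemma}\label{kraw}
If $\ell$ is even, $2\le\ell\le M$ and $\xi\in\{\pm1\}^M$, then $\ell!\,\sigma_\ell(\xi)\ge-(4\ell M)^{\ell/2}$.
\end{lemma}
\begin{proof}
Put $s=\sigma_1(\xi)$ and $p_i=i!\,\sigma_i(\xi)$. Since the entries of $\xi$ have square $1$, we have $s\sigma_i=(i+1)\sigma_{i+1}+(M-i+1)\sigma_{i-1}$ for $i\geq 1$. So $p_{i+1}=sp_i-i(M-i+1)p_{i-1}$, with $p_0=1$ and $p_1=s$. Hence $p_\ell=\det(sI-K)$, where $K$ is the symmetric tridiagonal matrix of order $\ell$ with zero diagonal and off-diagonal entries $\sqrt{i(M-i+1)}$, $1\le i<\ell$.

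The eigenvalues of $K$ are real and at most $2\sqrt{\ell M}$ in absolute value. They form pairs $\pm\rho_i$, because $K$ is similar to $-K$ and $\ell$ is even. Thus $p_\ell=\prod_{i=1}^{\ell/2}(s^2-\rho_i^2)$. If $s^2\ge4\ell M$, the product is nonnegative. Otherwise each factor has absolute value at most $4\ell M$.
\end{proof}

\begin{proposition}\label{short}
Every even $n$ with $2\le n\le q/66$ belongs to $\Lambda(q)$.
\end{proposition}
\begin{proof}
Let $N$ be the number of good $n$-subsets of $\F_q$. For any $n$-subset $A$ of $\F_q$, the sum
$$\sum_{Y\subseteq A,\ |Y|\text{ even}}\ \prod_{y\in Y}\chi(\Delta_A(y))=\frac12\prod_{a\in A}\bigl(1+\chi(\Delta_A(a))\bigr)+\frac12\prod_{a\in A}\bigl(1-\chi(\Delta_A(a))\bigr)$$
is $2^{n-1}$ if $A$ is good and $0$ otherwise. Since $\chi(-1)=1$, the factors coming from pairs inside $Y$ cancel. Therefore
$$2^{n-1}N=\sum_{i\text{ even}}S_i,\qquad S_i=\sum_{(Y,Z)}\ \prod_{y\in Y,\,z\in Z}\chi(y-z),$$
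where $(Y,Z)$ runs over the pairs of disjoint subsets of $\F_q$ of sizes $i$ and $n-i$. We have $S_i=S_{n-i}$ and $S_0=S_n=\binom qn$.

Let $i$ be even with $2\le i\le n/2$, and put $\ell=n-i$ and $M=q-i$. For fixed $Y$ the sum over $Z$ is $\sigma_\ell(\xi)$, where $\xi_z=\prod_{y\in Y}\chi(y-z)$ for $z\in\F_q\setminus Y$. We have $\ell!\binom M\ell\ge(q-n)^\ell$, and $n\le q/66$ implies $4nq/(q-n)^2\le1/16$. By Lemma~\ref{kraw},
$$\sigma_\ell(\xi)\ge-\binom M\ell\left(\frac{4nq}{(q-n)^2}\right)^{\ell/2}\ge-\binom M\ell4^{-\ell}\ge-\binom M\ell2^{-n}.$$
Summing over $Y$ gives $S_i\ge-2^{-n}\binom qn\binom ni$. By symmetry this holds for all even $i$ with $2\le i\le n-2$. Hence $2^{n-1}N\ge(2-\frac12)\binom qn>0$.
\end{proof}

\subsection{New Self-Dual MDS Codes}
The two ranges combine to give the principal result of the paper.

\begin{theorem}\label{main}
Let $q=r^2$, where $r\ge5$ is an odd prime power, and let $n$ be even. There is a self-dual GRS code over $\F_q$ with parameters $[n,n/2,n/2+1]$ in each of the following cases:
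\begin{enumerate}
\item $6q^{3/4}\le n\le q+1-6q^{3/4}$;
\item $r\ge396^2$ and $2\le n\le q+1-6q^{3/4}$.
\end{enumerate}
In particular, the proportion of admissible lengths that occur is at least $1-12q^{-1/4}$. For $r\ge396^2$, fewer than $3q^{3/4}$ admissible lengths lie outside $\Lambda(q)$.
\end{theorem}
\begin{proof}
Case 1) follows from Proposition~\ref{long} and Lemma~\ref{supp}. If $r\ge396^2$, then $6r^{3/2}\le q/66$, so Proposition~\ref{short} supplies the remaining lengths in case 2). Finally, $q+1\in\Lambda(q)$ by Lemma~\ref{supp}, so each end of the range in case 1) omits fewer than $3q^{3/4}$ of the $(q+1)/2$ admissible lengths.
\end{proof}

\begin{remark}\label{weil}
GRS codes cannot give all admissible lengths. Indeed, for any odd $q$, let $A\ne P$ be good, $B=P\setminus A$, $m=|B|$ and $f=\prod_{b\in B\cap\F_q}(x-b)$. The vector $E\one_B=\epsilon\one+E\one_A$ has a constant value $\eta(\kappa)$ on $A$, for some $\kappa\in\F_q^*$. The smooth projective curve $y^2=\kappa f(x)$, of genus $m/2-1$, then has two rational points over each point of $A$ and one over each point of $B$. The Hasse-Weil bound gives $q+1-m\le(m-2)\sqrt q$, that is, $m\ge\sqrt q+1$. So $\Lambda(q)$ has no element strictly between $q-\sqrt q$ and $q+1$. For GRS codes, the term $6q^{3/4}$ therefore cannot be lowered below $\sqrt q$. We do not know its true order.
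\end{remark}

\begin{theorem}\label{so}
Let $q=r^2$, where $r\ge396^2$ is an odd prime power. If $1\le k\le\frac{q-1}2-6q^{3/4}$, then a $q$-ary self-orthogonal $[n,k]$ MDS code exists for every $n$ with $2k\le n\le q+1$.
\end{theorem}
\begin{proof}
If $n\le q-6q^{3/4}$, put $K=\lceil n/2\rceil$. Otherwise put $K=(q+1)/2$. In both cases $2K\in\Lambda(q)$, $n\le2K$ and $k\le n-K$. Shortening a self-dual GRS code of length $2K$ in $2K-n$ positions gives a self-orthogonal GRS code of length $n$ and dimension $n-K$. It remains to find an MDS subcode of dimension $k$. If $n\le q$, a fractional linear change of variable moves the evaluation set into $\F_q$, and we take the polynomials of degree less than $k$. If $n=q+1$, then $K-k\ge2$, and we take the multiples of a fixed irreducible polynomial of degree $K-k$.
\end{proof}

Table~\ref{compare} sets our results beside the earlier ones. The gain for square $q$ is asymptotic: our bound passes $85\%$ when $r>6400$, and for small $r$ the earlier constructions may give more lengths.

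\begin{table}[h]
\centering
\caption{Proportion of Admissible Lengths Obtained}\label{compare}
\begin{tabular}{|c|c|c|}
\hline
field order & proportion & reference\\ \hline
odd square & about $25\%$ & \cite{FLL21}\\ \hline
odd square & over $57\%$ (reported) & \cite{WLZ23}\\ \hline
odd square & over $85\%$ (reported) & \cite{M25}\\ \hline
odd square & at least $1-12q^{-1/4}$ & Theorem~\ref{main}\\ \hline
$q\equiv1\pmod8$ & at least $1/2-o(1)$ & Theorem~\ref{count}\\ \hline
$q\equiv7\pmod8$ & over $44\%$ & Theorem~\ref{count}\\ \hline
\end{tabular}
\end{table}

\begin{example}
Proposition~\ref{weights} is also useful in small fields. For $r=11$ we have $w_2=40$ and $w_3=48$. The choice $h=2$ gives all even weights from $40$ to $48$, and $h=3$ gives all even weights from $48$ to $60$. Adding $\one$, we obtain self-dual MDS codes over $\F_{121}$ of every even length from $40$ to $82$.
\end{example}

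\section{New Self-Dual MDS Codes from Quadratic Residue Codes}\label{qr}
From now on $q\equiv\pm1\pmod8$, and $q$ need not be a square. We identify the codes $Q_i$ and then count their weights.

\subsection{Quadratic Residue Codes}
\begin{lemma}\label{idem}
The matrix $E$ and the codes $Q_i$ satisfy the following.
\begin{enumerate}
\item[(i)] $E^2=E$, and the columns of $E$ lie in $V$.
\item[(ii)] If $b\in V$, then $Eb\in Q_1$ and $b+Eb\in Q_0$. Also $Q_0\cap Q_1=\langle\one\rangle$.
\item[(iii)] $Q_0$ and $Q_1$ are equivalent codes of dimension $(q+1)/2$.
\item[(iv)] $Q_0^\perp=Q_1$ if $q\equiv1\pmod8$, and $Q_0^\perp=Q_0$ if $q\equiv7\pmod8$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). The column of $\infty$ is zero, and every other column has sum $(q-1)/2+\epsilon=0$. For distinct $a,b\in\F_q$, put $g=a-b$. Then $E^2(a,b)$ is the parity of the number of $x$ such that $x$ and $g-x$ are both nonsquares. Using $\sum_{x\ne0,g}\chi(x(g-x))=-\chi(-1)$, this number is
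$$\frac14\sum_{x\ne0,g}(1-\chi(x))(1-\chi(g-x))=\frac{q-\chi(-1)}4-\frac{1-\chi(g)}2\equiv\eta(g)\pmod2.$$
For $a=b$ the corresponding number is $(q-1)/2$ if $\epsilon=0$, and $0$ if $\epsilon=1$, so it is even. Lastly, $E^2(\infty,b)=\epsilon(q-1)/2=\epsilon$ for $b\in\F_q$.

(ii). This is immediate from (i) and the definition of $Q_i$.

(iii). Fix a nonsquare $\nu$, and define $c\mapsto c'$ by $c'(\nu a)=c(a)$ and $c'(\infty)=c(\infty)$. From $\eta(\nu z)=\eta(z)+1$ we get $Ec'=(Ec+c)'+c(\infty)\one$ for $c\in V$. So this coordinate permutation exchanges $Q_0$ and $Q_1$. By (ii), their dimensions add up to $\dim V+1=q+1$.

(iv). We have $E+E^{T}=\epsilon(J+I)$, where $J$ is the all-one matrix. For $c\in Q_i$ and $\tilde c\in Q_j$ this gives $(i+j)\langle c,\tilde c\rangle=\epsilon\langle c,\tilde c\rangle$. Hence $Q_i$ and $Q_j$ are orthogonal when $i+j+\epsilon=1$. Now compare dimensions.
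\end{proof}

By (i), $Q_1$ is spanned by $\one$ and the columns of $E$. The nonzero columns are the translates of the set of nonsquares, each extended by a parity bit. So $Q_0$ and $Q_1$ are the binary extended quadratic residue codes \cite[Ch.~16]{MS77}, generalized as in \cite{LM78} when $q$ is not prime. Quadratic residue codes have been linked to hyperelliptic curves before (see \cite{BM06}). The count $2^{(q+1)/2}$ of co-even subgraphs of Paley graphs in \cite{LZ25} is also close to (iii).

To count weights we need one more lemma. Its $2$-adic proof is in the spirit of Ward's bound for divisible codes \cite{W92}. Let $s(j)$ be the sum of the binary digits of $j$.

\begin{lemma}\label{lcd}
Let $D$ be a binary linear code of dimension $2m$ with only even weights and with $D\cap D^\perp=0$. If $j+s(j)<m+s(m)$ for all $0\le j<m$, then $D$ has at least $m$ distinct nonzero weights.
\end{lemma}
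\begin{proof}
Let $G$ be a generator matrix, so that $\det(GG^T)=1$. Put
$$B_i=\sum_{c\in D}\binom{\wt(c)}{i},\qquad M_j=\sum_{c\in D}\binom{\wt(c)/2}{j}.$$
For a set $S$ of $i$ coordinates, let $G_S$ be the corresponding submatrix. The number of words equal to $1$ throughout $S$ is $0$ or $2^{2m-\operatorname{rank}G_S}$, and $B_i$ is the sum of these numbers. So $2^{2m-i}\mid B_i$ for $i\le2m$. For $i=2m$ the number is odd exactly when $G_S$ is invertible. By the Cauchy-Binet formula, $B_{2m}\equiv\det(GG^T)=1\pmod 2$.

With $\tau=z^2+2z$ we have, in $\mathbb Z[z]$,
\begin{equation}\label{moments}
\sum_iB_iz^i=\sum_{c\in D}(1+z)^{\wt(c)}=\sum_jM_j\tau^j.
\end{equation}
Reduction modulo $2$ shows that $M_m$ is odd. Next write $z^i=\alpha_i(\tau)+\beta_i(\tau)z$, so that $\alpha_0=1$, $\beta_0=0$, $\alpha_{i+1}=\tau\beta_i$ and $\beta_{i+1}=\alpha_i-2\beta_i$. By induction, the coefficient of $\tau^j$ in $\alpha_i$ is zero if $2j>i$ and is divisible by $2^{i-2j}$ otherwise; the same holds for $\beta_i$ with $i-1$ in place of $i$. Since $1,z$ is a basis of $\mathbb Z[z]$ over $\mathbb Z[\tau]$, (\ref{moments}) gives $\sum_jM_j\tau^j=\sum_iB_i\alpha_i(\tau)$. Hence $2^{2m-2j}\mid M_j$ for $j\le m$.

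Suppose that $D$ has fewer than $m$ nonzero weights. Then some monic $F\in\mathbb Z[y]$ of degree $m$ vanishes at $\wt(c)/2$ for all $c\in D$. Write $F=\sum_{j\le m}p_j\,j!\binom yj$ with $p_j\in\mathbb Z$ and $p_m=1$. Summing over $D$ gives
$$\sum_{j\le m}p_j\,j!\,M_j=0.$$
The $2$-adic valuation of $j!$ is $j-s(j)$. So the term $j=m$ has valuation $m-s(m)$, while each other term has valuation at least $2m-j-s(j)>m-s(m)$. This is impossible.
\end{proof}

\subsection{New Self-Dual MDS Codes}
We can now describe every evaluation set of a self-dual GRS code.

\begin{theorem}\label{char}
Let $q\equiv\pm1\pmod8$. A nonempty set $A\subseteq P$ is good if and only if $P\setminus A$ is the disjoint union of the supports of a word of $Q_0$ and a word of $Q_1$ (either word may be zero). Consequently, the greatest length below $q+1$ of a $q$-ary self-dual GRS code is $q+1-d$, where $d$ is the minimum distance of $Q_0$.
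\end{theorem}
\begin{proof}
Both conditions force $|A|$ to be even. Put $b=\one+\one_A\in V$. Since $Eb=\epsilon\one+E\one_A$, the set $A$ is good exactly when $Eb$ is constant on $A$.

Suppose that $Eb$ equals $\gamma$ on $A$. By Lemma~\ref{idem}, $c_1=Eb+\gamma\one\in Q_1$ and $c_0=b+c_1\in Q_0$. As $c_1$ vanishes on $A$, the supports of $c_0$ and $c_1$ partition $P\setminus A$. Conversely, for such a partition $Eb=Ec_0+Ec_1\in c_1+\langle\one\rangle$, which is constant on $A$. The last assertion follows because $Q_0$ and $Q_1$ have the same minimum distance.
\end{proof}

\begin{theorem}\label{count}
The number of admissible lengths of $q$-ary self-dual MDS codes is
\begin{enumerate}
\item at least $(q-1)/4-\log_2q$, out of $(q+1)/2$, if $q\equiv1\pmod8$;
\item more than $0.11(q+1)$, out of $(q+1)/4$, if $q\equiv7\pmod8$.
\end{enumerate}
In each case, the number of such lengths above $(q+1)/2$ is at least half of the stated bound.
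\end{theorem}
\begin{proof}
By Lemma~\ref{supp} it suffices to count the nonzero weights of $Q_0$. The last assertion then follows because the set of all weights is invariant under $w\mapsto q+1-w$.

1). Put $m_0=(q-1)/4$. By Lemma~\ref{idem}, the inner product on $Q_0$ is alternating with radical $\langle\one\rangle$, so it has rank $2m_0$. Let $m$ be the least integer at which $j+s(j)$ attains its maximum on $0\le j\le m_0$. Then $m\ge m_0-s(m)\ge m_0-\log_2q$. The first $m$ pairs of a symplectic basis span a subcode to which Lemma~\ref{lcd} applies.

2). Delsarte \cite{D73} proved that the covering radius of a linear code is at most the number of nonzero weights of its dual. Since $Q_0$ is self-dual, it suffices to bound its covering radius $\rho$ from below. With $N=q+1$, the sphere covering bound gives $\sum_{i\le\rho}\binom Ni\ge2^{N/2}$. If $\rho\le0.11N$, the left side is at most $2^{H_2(0.11)N}$, where $H_2$ is the binary entropy function. As $H_2(0.11)<1/2$, we conclude that $\rho>0.11N$.
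\end{proof}

\begin{remark}
Theorem~\ref{char} indicates why an exact answer is hard even for GRS codes. Knowing $\Lambda(q)$ for all primes $q\equiv\pm1\pmod 8$ would determine the minimum distance of every binary quadratic residue code.
\end{remark}

\begin{example}
For $q=47$, the code $Q_0$ is the $[48,24,12]$ extended quadratic residue code. Its nonzero weights are $12,16,20,24,28,32,36$ and $48$ \cite{MS77}. Each of them is the length of a self-dual MDS code over $\F_{47}$. By Theorem~\ref{char}, no self-dual GRS code over $\F_{47}$ has length $40$ or $44$.
\end{example}

\end{document}
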